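\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newcommand{\G}{\mathbb G}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\id}{\mathrm{id}}
\newcommand{\gN}{\mathfrak N}
\newcommand{\ot}{\otimes}
\newcommand{\tp}{\mathbin{\top}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\hL}{\hat\Lambda}
\newcommand{\hD}{\hat\Delta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}

\title[Invariant means and strong ergodicity]{Uniqueness of Invariant Means and the Connes--Weiss Theorem for Locally Compact Quantum Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Connes and Weiss characterized property (T) by the strong ergodicity of all ergodic actions. Through the work of Daws, Skalski and Viselter and of Brannan and Kerr, this is known for second countable locally compact quantum groups with trivial scaling group. We prove it without any hypothesis on the scaling group. In the same generality, we prove the theorem of Rosenblatt and Schmidt: a state preserving action has a unique invariant mean if and only if it has a spectral gap. Property (T) is therefore also characterized by the uniqueness of invariant means.
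\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let a countable group act ergodically on a probability space, preserving the measure. Rosenblatt \cite{Ro} and Schmidt \cite{Sc} showed that the integral is the only invariant mean on $L^\infty$ exactly when the Koopman representation has a spectral gap. Such an action is strongly ergodic. By the theorem of Connes and Weiss (\cite{CW}, \cite{Sc}), all ergodic actions of the group are strongly ergodic if and only if it has Kazhdan's property (T). Bekka and Valette \cite{BV}, and Kerr and Pichot \cite{KP}, gave related characterizations by weakly mixing representations. Li and Ng \cite{LN} studied spectral gaps and invariant means for group actions on von Neumann algebras.

\subsection{}
For the locally compact quantum groups of Kustermans and Vaes (\cite{KV1}, \cite{KV2}), these questions were taken up by Daws, Skalski and Viselter \cite{DSV}. They related spectral gaps of actions to invariant means for discrete quantum groups, and proved a Connes--Weiss theorem for a class of unimodular discrete ones. Brannan and Kerr \cite{BK} extended the theorems of Bekka--Valette, Kerr--Pichot and Connes--Weiss to second countable quantum groups with trivial scaling group. Das, Daws and Salmi \cite{DDS} obtained versions of the first two for some quantum groups with non trivial scaling group, weak mixing being defined by the absence of finite dimensional subrepresentations. To our knowledge, the theorems about actions had remained open in general.

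\subsection{}
Let $\G$ be any second countable locally compact quantum group. We prove that an action of $\G$ which preserves a faithful normal state has no other invariant mean if and only if it has a spectral gap (\ref{thRS}). We then prove that the following three conditions are equivalent (\ref{thCW}): $\G$ has property (T); every ergodic state preserving action has a unique invariant mean; every such action is strongly ergodic.

\subsection{}
Two steps of the classical proofs have to be replaced.

The first passes from almost invariant states to almost invariant vectors by the Powers--St{\o}rmer inequality, applied to each group element. We use instead Vaes' formula for the standard implementation in terms of the modular conjugation of a dual weight \cite{V1}. A separation argument controls the real subspace attached to this weight, and the real subspace determines the conjugation \cite{RD}. Related passages from non normal invariant states or expectations to vectors are found in \cite{BMO} for inclusions of von Neumann algebras, and in \cite{DSV} and \cite{DD} for discrete quantum groups.

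The second deduces the ergodicity of a Gaussian action from the absence of finite dimensional subrepresentations; see \cite{Vi} for quantum weak mixing. When the scaling group is not trivial, an invariant vector in a tensor product only gives a twisted intertwiner. We work with its polar part, and finite dimensionality plays no role. The Baire category argument follows \cite{KP} and \cite{BK}. As in \cite{DSV}, the action is obtained by Vaes' free Gaussian construction \cite{V2}.

\subsection{}
Section \ref{not} fixes the notations and states the results that we quote. In section \ref{lift}, we approximate an invariant mean by the states of almost invariant vectors. Section \ref{unique} contains the Rosenblatt--Schmidt theorem. In section \ref{wm}, we construct weakly mixing representations in the absence of property (T), and section \ref{CW} concludes.

\section{Definitions and notations}
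\label{not}
Scalar products are linear in the first variable, and $\omega_{\xi,\eta}=\la\,\cdot\,\xi,\eta\ra$. For a functional $\rho$, we put $\bar\rho(x)=\overline{\rho(x^*)}$. The unit ball of a von Neumann algebra $N$ is $N_1$.

\subsection{Real subspaces (\cite{RD})}
\label{real}
Let $S=J\Delta^{1/2}$ be a closed densely defined antilinear involution, and $\mathcal K$ its real subspace of fixed vectors. For the scalar product $\re\la\cdot,\cdot\ra$, we have $\mathcal K^\perp=\{i\zeta: S^*\zeta=\zeta\}$. Let $P$ and $Q$ be the real orthogonal projections onto $\mathcal K$ and $i\mathcal K$. Then
\[P-Q=2J\Delta^{1/2}(1+\Delta)^{-1}.\]
So $P-Q$ has dense range, and $J(P-Q)=|P-Q|$.

\subsection{Locally compact quantum groups (\cite{KV1}, \cite{KV2})}
\label{lcqg}
Let $\G=(M,\Gamma)$ be a locally compact quantum group. Its left Haar weight $\varphi$ has GNS map $\Lambda:\gN_\varphi\to H$ and modular objects $J_\varphi$, $\Delta_\varphi$, $\sigma^\varphi$. We call $\G$ \emph{second countable} if $H$ is separable. The multiplicative unitary $W$ satisfies
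\[(\mu\ot\id)(W^*)\Lambda(r)=\Lambda((\mu\ot\id)\Gamma(r))\qquad(\mu\in M_*,\ r\in\gN_\varphi).\]
Put $\lambda(\mu)=(\mu\ot\id)(W)$. The GNS map $\hL$ of the dual Haar weight $\hat\varphi$ has a $\sigma$-strong$^*$--norm core made of elements $\lambda(\mu)$ for which
\[\la\hL(\lambda(\mu)),\Lambda(x)\ra=\mu(x^*)\qquad(x\in\gN_\varphi).\]
Let $\hat S=\hat J\hD^{1/2}$ be the closure of $\hL(a)\mapsto\hL(a^*)$, and $\hat{\mathcal K}$ its space of fixed vectors. The scaling group and the unitary antipode are given on $M$ by $\tau_t=\Ad\hD^{it}$ and $R(x)=\hat Jx^*\hat J$. We have $\Gamma\tau_t=(\tau_t\ot\tau_t)\Gamma$.

The modulus $\delta$ satisfies $\sigma_t^\varphi(\delta)=\nu^t\delta$, where $\nu>0$ is the scaling constant. There is a unitary $V$ on $H\ot H$ such that $V(x\ot1)V^*=\Gamma(x)$ for $x\in M$, and
\begin{equation}\label{eqV}
(\id\ot\omega_{\delta^{1/2}\kappa,\kappa'})(V)\Lambda(r)=\Lambda((\id\ot\omega_{\kappa,\kappa'})\Gamma(r))
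\end{equation}
for $r\in\gN_\varphi$, $\kappa\in\mathcal D(\delta^{1/2})$, $\kappa'\in H$. This is (\cite{V1}, 2.4) for the action of the opposite quantum group on $(M,\varphi)$.

A functional $\mu\in M_*$ is \emph{entire} if $t\mapsto\mu\circ\tau_t$ extends to an entire function $z\mapsto\mu_z$. By Gaussian smoothing, entire functionals are dense, and so are the hermitian ones among hermitian functionals.

\subsection{Representations (\cite{K}, \cite{DSV})}
\label{rep}
A representation is a unitary $U\in M\ot B(H_U)$ such that $(\Gamma\ot\id)(U)=U_{13}U_{23}$. We write $U(\mu)=(\mu\ot\id)(U)$. For entire $\mu$, the antipode gives
\begin{equation}\label{eqS}
(\mu\ot\id)(U^*)=U(\mu_{-i/2}\circ R).
\end{equation}
Thus $U(\mu)^*=U(\mu^\sharp)$, where $\mu^\sharp=(\bar\mu)_{-i/2}\circ R$ defines an involution with $(\mu_z)^\sharp=(\mu^\sharp)_{\bar z}$.

The tensor product of $U$ and $X$ is $U\tp X=U_{12}X_{13}$. Let $C:\xi\mapsto\bar\xi$ be the canonical map onto the conjugate Hilbert space, and $x^t=Cx^*C^{-1}$. The contragredient is $U^c=(\hat J\ot C)U^*(\hat J\ot C^{-1})$. We have $U^c(\mu)=U(\mu\circ R)^t$ and $(U\tp X)^c\simeq X^c\tp U^c$.

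A vector $\xi$ is \emph{invariant} if $U(\eta\ot\xi)=\eta\ot\xi$ for all $\eta\in H$. A bounded net $(\xi_i)$ is \emph{almost invariant} if $\|U(\eta\ot\xi_i)-\eta\ot\xi_i\|\to0$ for all $\eta$. Equivalently, $\|U(\mu)^*\xi_i-\xi_i\|\to0$ for all normal states $\mu$. We use the same term when the representation depends on $i$. The map $C$ preserves both notions. We say that $U$ \emph{has almost invariant vectors} if it has an almost invariant net of unit vectors. If $\G$ is second countable, this net can be replaced by a sequence.

Let $E_U$ be the projection onto the invariant vectors. As $\mu$ runs through the normal states, the $U(\mu)^*$ form a convex semigroup of contractions. By the Alaoglu--Birkhoff theorem,
\begin{equation}\label{eqAB}
E_U\xi\text{ is the element of least norm in the closure of }\{U(\mu)^*\xi\}.
\end{equation}

We say that $\G$ has \emph{property (T)} if every representation with almost invariant vectors has a non zero invariant vector. We call $U$ \emph{weakly mixing} if $E_{U\tp X}=0$ and $E_{X\tp U}=0$ for every representation $X$. This excludes admissible finite dimensional subrepresentations, so it implies weak mixing in the sense of \cite{DSV}.

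\subsection{Actions and their standard implementation (\cite{V1})}
\label{action}
An action of $\G$ on $N$ is an injective normal unital $*$-homomorphism $\alpha:N\to M\ot N$ with $(\Gamma\ot\id)\alpha=(\id\ot\alpha)\alpha$. We put $\alpha_\mu=(\mu\ot\id)\alpha$. The action is \emph{ergodic} if $\alpha(x)=1\ot x$ holds only for scalars. An \emph{invariant mean} is a state $m$ on $N$, not necessarily normal, such that $m\circ\alpha_\mu=\mu(1)m$ for all $\mu\in M_*$.

All algebras $N$ on which $\G$ acts will be $\sigma$-finite, and in standard form \cite{H} on a Hilbert space $K$, with conjugation $J$. The vector of the positive cone representing a normal state $\omega$ is $\xi_\omega$.

If $\omega$ is faithful, its dual weight on the crossed product has its GNS representation on $H\ot K$. Its involution $\tilde S_\omega=\tilde J_\omega\tilde\Delta_\omega^{1/2}$ is the closure of the map given by
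\begin{equation}\label{eqdual}
\alpha(x^*)(\hL(a)\ot y\xi_\omega)\longmapsto\alpha(y^*)(\hL(a^*)\ot x\xi_\omega),
\end{equation}
for $x,y\in N$ and $a\in\gN_{\hat\varphi}\cap\gN_{\hat\varphi}^*$ (\cite{V1}, 3.11). The \emph{standard implementation}
\[U^\alpha=(\hat J\ot J)\tilde J_\omega\]
does not depend on $\omega$ and is a representation (\cite{V1}, 4.1 and 4.4). It satisfies
\[\alpha(x)=U^{\alpha*}(1\ot x)U^\alpha,\qquad U^{\alpha*}=(\hat J\ot J)U^\alpha(\hat J\ot J).\]
As in \cite{Kr}, our $U^\alpha$ is the adjoint of the unitary of \cite{V1}. By the first formula, every weak$^*$ cluster point of the states defined by an almost invariant net of unit vectors is an invariant mean. By the second, $J$ preserves almost invariance.

\subsection{State preserving actions}
\label{sp}
A \emph{state preserving action} $(N,\theta,\alpha)$ is an action together with a faithful normal invariant state $\theta$. We write $\Omega=\xi_\theta$, and $\Delta$, $\sigma_t$ for the modular operator and group of $\theta$. Then
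\[U^{\alpha*}(\eta\ot x\Omega)=\alpha(x)(\eta\ot\Omega),\]
and $U^\alpha$ commutes with $\hD^{it}\ot\Delta^{it}$. See (\cite{RV}, Appendix), or (\cite{E}, 7.7), which treats right actions of measured quantum groupoids. In particular $U^\alpha(\mu)^*x\Omega=\alpha_\mu(x)\Omega$ for normal states $\mu$. Moreover, if a sequence $(\xi_n)$ is almost invariant, so is $(\Delta^{it}\xi_n)$. By dominated convergence, so is $(\int g(t)\Delta^{it}\xi_n\,dt)$ for every $g\in L^1(\R)$.

The action has a \emph{spectral gap} if the restriction of $U^\alpha$ to $\Omega^\perp$ does not have almost invariant vectors. It is \emph{weakly mixing} if this restriction is weakly mixing. It is \emph{strongly ergodic} if $x_i-\theta(x_i)1\to0$ strongly whenever $(x_i)$ is a bounded net such that $\alpha_\mu(x_i)-x_i\to0$ strongly for all normal states $\mu$. The last condition means that $(x_i\Omega)$ is almost invariant, so a spectral gap implies strong ergodicity. Each of these three properties implies ergodicity.

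\section{From invariant means to almost invariant vectors}
\label{lift}
In this section, $\G$ is arbitrary, $\alpha$ is an action on $N$, and $m$ is an invariant mean. We describe the fixed spaces of all the $\tilde S_\omega$ by one space of operators (\ref{defV}), and show that slicing by $m$ sends this space into $\hat{\mathcal K}$ (\ref{slice}). This yields almost invariant vectors whose states converge to $m$ (\ref{thlift}).

\subsection{Definitions}
\label{defV}
Let $\mathcal E$ be the weak$^*$ closed space of operators $v:K\to H\ot K$ such that $vx'=(1\ot x')v$ for all $x'\in N'$. For $\eta\in H$ and $y\in N$, it contains the operator $\eta\ot y:\xi\mapsto\eta\ot y\xi$. For $v\in\mathcal E$, the operators $v^*v$ and $v_\eta=(\eta\ot1)^*v$ belong to $N$. Let $\mathcal V\subset\mathcal E$ be the weak$^*$ closed real linear span of the operators
\begin{equation}\label{eqgen}
\alpha(x^*)(\hL(a)\ot y)+\alpha(y^*)(\hL(a^*)\ot x)\qquad(x,y\in N,\ a\in\gN_{\hat\varphi}\cap\gN_{\hat\varphi}^*).
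\end{equation}
For a faithful normal state $\omega$, let $\mathcal K_\omega$ be the fixed space of $\tilde S_\omega$. By \eqref{eqdual},
\begin{equation}\label{eqK}
\hat{\mathcal K}\ot\xi_\omega\subset\mathcal K_\omega=\overline{\mathcal V\xi_\omega}.
\end{equation}

Let $\mathcal J$ be the space of those $\rho\in B(H)_*$ for which there is a weak$^*$ continuous linear functional $\tilde\rho$ on $B(H,H\ot H)$ such that
\begin{equation}\label{eqJ}
\tilde\rho\big(\Gamma(x)(\hL(a)\ot y)\big)=\rho(xay)\qquad(x,y\in M,\ a\in\gN_{\hat\varphi}).
\end{equation}
We define $\zeta_\rho\in H$ by $\tilde\rho(u\ot1)=\la u,\zeta_\rho\ra$ for $u\in H$. It depends only on $\rho$, since $\la\hL(a),\zeta_\rho\ra=\rho(a)$.

\subsection{Lemma}
\label{core}
{\it The vectors $\zeta_\rho$, with $\rho\in\mathcal J$ hermitian, form a dense subset of $\{\zeta:\hat S^*\zeta=\zeta\}$.}

\begin{proof}
Let $\mathcal T$ be the linear span of the elements
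\[\int e^{-n(t-z)^2}\sigma^\varphi_t(f(\delta)x)\,dt\qquad(n\ge1,\ z\in\C,\ f\in C_c(0,\infty),\ x\in\gN_\varphi).\]
They are entire for $\sigma^\varphi$, belong to $\gN_\varphi$, and $\sigma_z^\varphi(\mathcal T)=\mathcal T$. Since $\delta^{1/2}\Delta_\varphi^{it}=\nu^{-t/2}\Delta_\varphi^{it}\delta^{1/2}$, we have $\Lambda(\mathcal T)\subset\mathcal D(\delta^{1/2})$. Letting $n\to\infty$, we see that $\Lambda(\mathcal T)$ and $\delta^{1/2}\Lambda(\mathcal T)$ are dense in $H$. The left supports of the elements of $\mathcal T$ therefore have supremum $1$, so $\mathcal TH$ is total.

For $s\in\mathcal T$, put $R_s=J_\varphi\sigma^\varphi_{i/2}(s)^*J_\varphi\in M'$. For $x\in\gN_\varphi$, we have
\[R_s\Lambda(x)=x\Lambda(s),\qquad R_s^*\Lambda(x)=\Lambda(x\sigma_i^\varphi(s)^*).\]
Hence the vectors $R_s^*\Lambda(x)$ span a subspace $\mathcal D\subset\Lambda(\gN_\varphi)$ which is dense in $H$.

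For $r\in\gN_\varphi$, put $\Xi(r,s)=V(\Lambda(r)\ot\delta^{1/2}\Lambda(s))$. Let $\kappa\in H$, and let $a=\lambda(\mu)$ be in the core of \ref{lcqg}. By \eqref{eqV},
\begin{align*}
\la\hL(a)\ot\kappa,\Xi(r,s)\ra
&=\mu\big((\id\ot\omega_{\kappa,\Lambda(s)})\Gamma(r^*)\big)\\
&=\la\kappa,((\bar\mu\ot\id)\Gamma(r))\Lambda(s)\ra\\
&=\la\kappa,R_sa^*\Lambda(r)\ra=\la aR_s^*\kappa,\Lambda(r)\ra.
\end{align*}
The equality of the two ends extends to all $a\in\gN_{\hat\varphi}$. As $\Gamma(x)^*\Xi(r,s)=\Xi(x^*r,s)$ and $R_s\in M'$, we get, for $x,y\in M$,
\[\la\Gamma(x)(\hL(a)\ot y\kappa),\Xi(r,s)\ra=\la xayR_s^*\kappa,\Lambda(r)\ra.\]
So $\rho=\omega_{R_s^*\kappa,\Lambda(r)}$ belongs to $\mathcal J$, with $\tilde\rho=\la\,\cdot\,\kappa,\Xi(r,s)\ra$ and
\[\zeta_\rho=(\id\ot\omega_{\delta^{1/2}\Lambda(s),\kappa})(V)\Lambda(r).\]
Consequently, $\mathcal J_0=\{\rho\in\mathcal J:\bar\rho\in\mathcal J\}$ contains $\omega_{\eta,\eta'}$ for all $\eta,\eta'\in\mathcal D$. Since $V$ is unitary, the last formula shows that the subspace $Z=\{\zeta_\rho:\rho\in\mathcal J_0\}$ is dense in $H$.

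For $\rho\in\mathcal J_0$ and $a\in\gN_{\hat\varphi}\cap\gN_{\hat\varphi}^*$, we have $\la\hL(a^*),\zeta_\rho\ra=\rho(a^*)=\la\zeta_{\bar\rho},\hL(a)\ra$. So $Z\subset\mathcal D(\hat S^*)$ and $\hat S^*\zeta_\rho=\zeta_{\bar\rho}$.

The map $Y\mapsto(\hD^{it}\ot\hD^{it})Y\hD^{-it}$ sends $\Gamma(x)(\hL(a)\ot y)$ to $\Gamma(\tau_t(x))(\hL(\sigma_t^{\hat\varphi}(a))\ot\tau_t(y))$. Hence $\mathcal J_0$ is stable under composition with $\Ad\hD^{it}$, and $Z$ is stable under $\hD^{it}$. A dense subspace of $\mathcal D(\hD^{-1/2})$ which is stable under all $\hD^{it}$ is a core for $\hD^{-1/2}$, and thus for $\hat S^*$. So every vector fixed by $\hat S^*$ is a limit of vectors $\frac12(\zeta_\rho+\zeta_{\bar\rho})=\zeta_{(\rho+\bar\rho)/2}$.
\end{proof}

\subsection{Proposition}
\label{slice}
{\it For all $v\in\mathcal V$ and $\eta\in\hat{\mathcal K}^\perp$, we have $\re m(v_\eta)=0$.}

\begin{proof}
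Since $\mathcal E$ is a corner of $B(H\oplus\C)\ot N$, the map $\id\ot\alpha$ is defined and weak$^*$ continuous on $\mathcal E$. Given $v\in\mathcal E$, define $u\in H$ by $\la u,\eta\ra=m(v_\eta)$ for all $\eta\in H$. For every weak$^*$ continuous functional $\chi$ on $B(H,H\ot H)$, we have
\begin{equation}\label{eqm}
m\big((\chi\ot\id)(\id\ot\alpha)(v)\big)=\chi(u\ot1).
\end{equation}
Indeed, for $\chi=\la\,\cdot\,\kappa,\eta\ot\kappa'\ra$, this reads $m(\alpha_{\omega_{\kappa,\kappa'}}(v_\eta))=\la\kappa,\kappa'\ra m(v_\eta)$, which is the invariance of $m$. These functionals span a norm dense subspace of the predual, and both sides are norm continuous in $\chi$.

Let $\rho\in\mathcal J$ be hermitian, and consider the weak$^*$ continuous map
\[\Phi=(\tilde\rho\ot\id)(\id\ot\alpha):\mathcal E\to N.\]
For $A,B\in M\ot N$ and $a\in\gN_{\hat\varphi}$, we have
\[(\tilde\rho\ot\id)\big((\Gamma\ot\id)(A)(\hL(a)\ot B)\big)=(\rho\ot\id)(A(a\ot1)B).\]
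This is \eqref{eqJ} for elementary tensors, and both sides are separately weak$^*$ continuous. Since $(\id\ot\alpha)\alpha=(\Gamma\ot\id)\alpha$, the map $\Phi$ sends the operator \eqref{eqgen} to $(\rho\ot\id)(X+X^*)$, where $X=\alpha(x^*)(a\ot1)\alpha(y)$. This element is self-adjoint. By continuity, $\Phi(v)$ is self-adjoint for every $v\in\mathcal V$.

By \eqref{eqm}, $m(v_{\zeta_\rho})=m(\Phi(v))$ is then real. By \ref{core}, $m(v_\zeta)$ is real whenever $\hat S^*\zeta=\zeta$. The description of $\hat{\mathcal K}^\perp$ in \ref{real} finishes the proof.
\end{proof}

\subsection{Lemma}
\label{sep}
{\it Let $\eta_1,\dots,\eta_p\in\hat{\mathcal K}^\perp$, let $z_1,\dots,z_q\in N$ be self-adjoint, and let $\varepsilon>0$. There is a faithful normal state $\omega$ on $N$ such that
\[\sum_j\|P_\omega(\eta_j\ot\xi_\omega)\|^2+\sum_k|\omega(z_k)-m(z_k)|<\varepsilon,\]
where $P_\omega$ is the real orthogonal projection onto $\mathcal K_\omega$.}

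\begin{proof}
For $v\in\mathcal V$, put
\[F_j(v)=v_{\eta_j}+v_{\eta_j}^*-v^*v=\|\eta_j\|^21-(v-\eta_j\ot1)^*(v-\eta_j\ot1).\]
Let $\mathcal C$ be the set of self-adjoint $y\in N$ such that
\begin{equation}\label{eqC}
y\le\sum_jF_j(v_j)+\sum_kt_k(z_k-m(z_k)1)
\end{equation}
for some $v_1,\dots,v_p\in\mathcal V$ and $t_1,\dots,t_q\in[-1,1]$. It is convex, because each $F_j$ is operator concave, and it contains $-N_+$.

Let a bounded net in $\mathcal C$ converge weak$^*$. By the second expression for $F_j$, the corresponding $v_j$ are bounded. Along a subnet, they converge weak$^*$ in $\mathcal V$, and the $t_k$ converge. As $v\mapsto\la F_j(v)\xi,\xi\ra$ is weak$^*$ upper semicontinuous for each $\xi\in K$, the inequality \eqref{eqC} holds in the limit. By the Krein--\v Smulian theorem, $\mathcal C$ is weak$^*$ closed.

By \ref{slice}, $m\le0$ on $\mathcal C$, so $\varepsilon1\notin\mathcal C$. The Hahn--Banach theorem gives a hermitian $\omega\in N_*$ with $\sup_{\mathcal C}\omega<\varepsilon\omega(1)$. Since $-N_+\subset\mathcal C$, it is positive and non zero, and we may suppose that it is a state. The function $\omega\mapsto\sup_{\mathcal C}\omega$ is convex and bounded on the states. So, after mixing with a small multiple of a faithful normal state, we may also suppose that $\omega$ is faithful. Then, by \eqref{eqK},
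\[\sup_{v\in\mathcal V}\omega(F_j(v))=\sup_{u\in\mathcal K_\omega}\big(2\re\la u,\eta_j\ot\xi_\omega\ra-\|u\|^2\big)=\|P_\omega(\eta_j\ot\xi_\omega)\|^2.\]
Thus $\sup_{\mathcal C}\omega$ is the sum in the statement.
\end{proof}

\subsection{Theorem}
\label{thlift}
{\it Let $\alpha$ be an action of a locally compact quantum group on a $\sigma$-finite von Neumann algebra $N$, and $m$ an invariant mean. There is a net $(\omega_i)$ of faithful normal states, converging weak$^*$ to $m$, such that $(\xi_{\omega_i})$ is almost invariant for $U^\alpha$.}

\begin{proof}
By \ref{sep}, there is a net $\omega_i\to m$ such that $\|P_{\omega_i}I_i\eta\|\to0$ for all $\eta\in\hat{\mathcal K}^\perp$, where $I_i$ is the isometry $\eta\mapsto\eta\ot\xi_{\omega_i}$. Let $\hat P$ be the projection onto $\hat{\mathcal K}$. Since $I_i\hat{\mathcal K}\subset\mathcal K_{\omega_i}$, we get $P_{\omega_i}I_i-I_i\hat P\to0$ strongly.

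Let $A_i$ and $A$ be the operators $P-Q$ of \ref{real} for $\tilde S_{\omega_i}$ and $\hat S$. As $I_i$ is complex linear, $A_iI_i-I_iA\to0$ strongly. The operators $A_i$ and $A$ are self-adjoint contractions of real Hilbert spaces. Approximating $|t|$ by polynomials on $[-1,1]$, we obtain $|A_i|I_i-I_i|A|\to0$ strongly. Therefore
\[(\tilde J_{\omega_i}I_i-I_i\hat J)A=\tilde J_{\omega_i}(I_iA-A_iI_i)+|A_i|I_i-I_i|A|\longrightarrow0\]
strongly. Since $A$ has dense range, $\|\tilde J_{\omega_i}(\eta\ot\xi_{\omega_i})-\hat J\eta\ot\xi_{\omega_i}\|\to0$ for every $\eta\in H$. Apply $\hat J\ot J$, and recall that $J\xi_{\omega_i}=\xi_{\omega_i}$ and $(\hat J\ot J)\tilde J_{\omega_i}=U^\alpha$.
\end{proof}

\subsection{Corollary}
\label{cordense}
{\it Suppose that the restriction of $U^\alpha$ to the orthogonal complement of its invariant vectors does not have almost invariant vectors. Then every invariant mean is a weak$^*$ limit of normal invariant states, given by invariant unit vectors.}

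\begin{proof}
For the net of \ref{thlift}, the hypothesis gives $\|\xi_{\omega_i}-E_{U^\alpha}\xi_{\omega_i}\|\to0$. Normalize the vectors $E_{U^\alpha}\xi_{\omega_i}$.
\end{proof}

\section{Uniqueness of the invariant mean}
\label{unique}
In this section, $(N,\theta,\alpha)$ is a state preserving action, and almost invariance refers to $U^\alpha$. We first truncate almost invariant vectors (\ref{trunc}). If the mean is unique, their states cannot become singular with respect to $\theta$ (\ref{nonsing}). These two facts lead to the spectral gap (\ref{thRS}).

\subsection{Lemma}
\label{trunc}
{\it Let $(\xi_n)$ be an almost invariant sequence in $\Omega^\perp$. Let $x_n\in N_1$ be such that $x_n\Omega$ is the point of the closed convex set $N_1\Omega$ nearest to $\xi_n$. Then:

(i) the sequence $(x_n\Omega)$ is almost invariant;

(ii) if $\|x_n\Omega-\theta(x_n)\Omega\|\to0$, then $\sup_{y\in N_1}|\la\xi_n,y\Omega\ra|\to0$.

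In particular, if $\alpha$ is ergodic, the invariant vectors are the multiples of $\Omega$.}

\begin{proof}
For all $y\in N_1$, we have
\begin{equation}\label{eqproj}
\re\la\xi_n-x_n\Omega,y\Omega-x_n\Omega\ra\le0,
\end{equation}
and hence $\|y\Omega-x_n\Omega\|^2\le\|\xi_n-y\Omega\|^2-\|\xi_n-x_n\Omega\|^2$. For a normal state $\mu$, take $y=\alpha_\mu(x_n)$. Then $y\Omega=U^\alpha(\mu)^*x_n\Omega$, so
\[\|\xi_n-y\Omega\|\le\|\xi_n-U^\alpha(\mu)^*\xi_n\|+\|\xi_n-x_n\Omega\|,\]
which gives (i).

With $y=0$, \eqref{eqproj} gives $\|x_n\Omega\|^2\le\re\la\xi_n,x_n\Omega-\theta(x_n)\Omega\ra$. Under the hypothesis of (ii), we thus have $x_n\Omega\to0$, and (ii) follows from \eqref{eqproj}. For the last assertion, apply (i) and (ii) to a constant sequence: if $x\Omega$ is invariant, then $\alpha(x)=1\ot x$, so $x$ is a scalar.
\end{proof}

\subsection{Lemma}
\label{nonsing}
{\it Suppose that $\theta$ is the only invariant mean. For every almost invariant sequence $(\zeta_n)$ of unit vectors,
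\[\liminf_n\sup_{y\in N'_1}|\la\zeta_n,y\Omega\ra|>0\qquad\text{and}\qquad\liminf_n\sup_{y\in N_1}|\la\zeta_n,y\Omega\ra|>0.\]}

\begin{proof}
The second assertion is the first one for $(J\zeta_n)$. If the first one fails, we may suppose that the suprema tend to $0$. Let $\omega_n$ be the state of $N$ defined by $\zeta_n$. We have $\xi_{\omega_n}=u_n\zeta_n$ for a partial isometry $u_n\in N'$, so $\la\xi_{\omega_n},\Omega\ra\to0$. The inequality $\|\xi_{\omega_n}-\Omega\|^2\le\|\omega_n-\theta\|$ of \cite{H} gives $\|\omega_n-\theta\|\to2$. The support $e_n$ of the positive part of $\omega_n-\theta$ then satisfies $\omega_n(e_n)\to1$ and $\theta(e_n)\to0$. In particular $e_n\to0$ $\sigma$-strongly$^*$.

All weak$^*$ cluster points of $(\omega_n)$ are invariant means, so $\omega_n\to\theta$ weakly in $N_*$. A bounded sequence tending $\sigma$-strongly$^*$ to $0$ does so uniformly on the terms of a weakly convergent sequence in $N_*$ (\cite{T}, III.5.5). Hence $\omega_n(e_n)\to0$, a contradiction.
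\end{proof}

\subsection{Theorem}
\label{thRS}
{\it Let $(N,\theta,\alpha)$ be a state preserving action of a second countable locally compact quantum group. The following are equivalent:

(i) the action has a spectral gap;

(ii) $\theta$ is the only invariant mean on $N$.}

\begin{proof}
That (i) implies (ii) is a particular case of \ref{cordense}.

Assume (ii). If $e$ is a projection with $\alpha(e)=1\ot e$, the functional $\theta(e\,\cdot\,e)$ is invariant, hence proportional to $\theta$. So $e$ is $0$ or $1$, and $\alpha$ is ergodic. Suppose that there is an almost invariant sequence of unit vectors in $\Omega^\perp$. We shall contradict \ref{nonsing}.

By \ref{trunc} and \ref{nonsing}, after centering, passing to a subsequence and rescaling, we find $x_n\in N$ and $c>0$ such that
\[\|x_n\|\le c,\qquad\theta(x_n)=0,\qquad\|x_n\Omega\|=1,\]
and $(x_n\Omega)$ is almost invariant. Put $y_n=\int e^{-t^2}\sigma_t(x_n)\,dt$. Then $y_n\Omega=f_0(\Delta)x_n\Omega$, with $f_0$ continuous and strictly positive on $(0,\infty)$.

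We claim that $\liminf\|y_n\Omega\|>0$. Otherwise, along a subsequence, $1_{[1/r,r]}(\Delta)x_n\Omega\to0$ for all $r>1$. We have $\|\Delta^{1/2}x_n\Omega\|\le c$, and $\|\Delta^{-1/2}y\Omega\|\le1$ for $y\in N_1'$. Splitting the spectrum of $\Delta$ at $1/r$ and $r$, we get, along this subsequence,
\[\limsup_n\sup_{y\in N_1'}|\la x_n\Omega,y\Omega\ra|\le(c+1)r^{-1/2}.\]
As $r$ is arbitrary, this contradicts \ref{nonsing}, and the claim is proved.

By ergodicity, the only weak$^*$ cluster point of $(y_n)$ is $0$. Rescaling and passing to a subsequence, we may thus suppose that $\|y_n\Omega\|=1$ and that $|\la y_n\Omega,y_k\Omega\ra|\le1/n$ for $k>n$.

Let $\mathcal A_0$ be the set of sequences $(a_n)$ of $\sigma$-entire elements of $N$ such that, for each $z\in\C$, $(\sigma_z(a_n))$ is bounded and $(\sigma_z(a_n)\Omega)$ is almost invariant. By \ref{sp}, it contains $(y_{n+k})_n$ for every $k\ge0$. It is self-adjoint, because $\sigma_z(a^*)\Omega=J\sigma_{\bar z-i/2}(a)\Omega$. It is also stable under products. Indeed, $b\Omega=b'\Omega$ with $b'=J\sigma_{i/2}(b)^*J\in N'$, so that
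\begin{multline*}
(\alpha(ab)-1\ot ab)(\eta\ot\Omega)\\
=\alpha(a)(\alpha(b)-1\ot b)(\eta\ot\Omega)+(1\ot b')(\alpha(a)-1\ot a)(\eta\ot\Omega),
\end{multline*}
and we apply this to $a=\sigma_z(a_n)$, $b=\sigma_z(b_n)$. The norm closure $\mathcal A$ of $\mathcal A_0$ in $\ell^\infty(\mathbb N,N)$ is therefore a unital $C^*$-algebra, and $(a_n\Omega)$ is almost invariant for every $a\in\mathcal A$.

Fix a free ultrafilter $\mathcal U$ on $\mathbb N$. Let $\pi$ be the GNS representation of $\mathcal A$ for the state $\psi(a)=\lim_{\mathcal U}\theta(a_n)$. The sequences $(y_{n+k})_n$ give an infinite orthonormal family in its Hilbert space. So $\pi(\mathcal A)$ is infinite dimensional, and there is a self-adjoint $d\in\mathcal A$ such that $\pi(d)$ has infinite spectrum.

Let $\varepsilon>0$. Some point $t_0$ of this spectrum has mass less than $\varepsilon^2$ for the distribution of $d$ under $\psi$. Choose continuous functions $f,g:\R\to[0,1]$ with $f(t_0)=1$, $gf=f$ and $\psi(g(d))<\varepsilon^2$. Since $\pi(f(d))\ne0$, there is $a\in\mathcal A$ such that $b=f(d)a$ satisfies $\psi(b^*b)>0$. For infinitely many $n$, we have both
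\[\|b_n\Omega\|^2>\psi(b^*b)/2\qquad\text{and}\qquad\theta(g(d_n))<\varepsilon^2.\]
Along these $n$, the unit vectors $\zeta_n=b_n\Omega/\|b_n\Omega\|$ are almost invariant. As $g(d_n)\zeta_n=\zeta_n$, they satisfy
\[|\la\zeta_n,y\Omega\ra|=|\la\zeta_n,y\,g(d_n)\Omega\ra|\le\varepsilon\qquad(y\in N_1').\]
Since $H$ is separable, a diagonal choice with $\varepsilon\to0$ gives a sequence which contradicts \ref{nonsing}.
\end{proof}

\section{Weakly mixing representations}
\label{wm}
An invariant vector in a tensor product identifies a part of one factor with a part of the contragredient of the other (\ref{pair}). We deduce that, without property (T), the generic representation is weakly mixing in the sense of \ref{rep} (\ref{generic}).

\subsection{Proposition}
\label{pair}
{\it Let $U$, $X$ be representations, and $\Xi$ an invariant vector for $U\tp X$. Let $T=w|T|$ be the polar decomposition of the Hilbert--Schmidt operator $T:\overline{H_U}\to H_X$ defined by $\la T\bar\xi,\eta\ra=\la\Xi,\xi\ot\eta\ra$. Then $w$ intertwines $U^c$ and $X$.

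Consequently, $U$ is weakly mixing if and only if $E_{U\tp U^c}=0$ and $E_{U^c\tp U}=0$.}

\begin{proof}
We have $X_{13}(\kappa\ot\Xi)=U_{12}^*(\kappa\ot\Xi)$ for all $\kappa\in H$. By \eqref{eqS}, this gives the first of the following relations, for entire $\mu$. The second one follows by taking adjoints and replacing $\mu$ by $\mu^\sharp$:
\[X(\mu)T=TU^c(\mu_{-i/2}),\qquad T^*X(\mu)=U^c(\mu_{i/2})T^*.\]
So the compact operator $h=T^*T$ satisfies $hU^c(\mu_z)=U^c(\mu_{z+i})h$ for all $z\in\C$.

Let $e$, $f$ be eigenvectors of $h$, with eigenvalues $a,b\ge0$. The function $F(z)=\la U^c(\mu_z)e,f\ra$ is entire, bounded on horizontal strips, and satisfies $bF(z)=aF(z+i)$. If $a,b>0$, then $(b/a)^{iz}F(z)$ has period $i$, so it is bounded, hence constant. This gives
\[b^{1/2}F(-i/2)=a^{1/2}F(0).\]
This equality is trivial if $a=b=0$. If exactly one of $a$, $b$ vanishes, it holds because $F=0$. As the eigenvectors are total, we obtain
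\[|T|U^c(\mu_{-i/2})=U^c(\mu)|T|.\]
The closure of the range of $|T|$ is thus invariant under the self-adjoint family of the $U^c(\mu)$, and $w^*w$ commutes with them. Moreover $X(\mu)w|T|=wU^c(\mu)|T|$. Hence $X(\mu)w=wU^c(\mu)$ for entire $\mu$, and by density for all $\mu$.

If $\Xi\ne0$, then $(1\ot w^*)\Xi$ is a non zero invariant vector for $U\tp U^c$. The last assertion follows, using $(X\tp U)^c\simeq U^c\tp X^c$ for the other order.
\end{proof}

\subsection{Lemma}
\label{spread}
{\it Let $\G$ be second countable, without property (T). There are representations $U_n$ on separable spaces, an almost invariant sequence of unit vectors $\xi_n\in H_{U_n}$, and numbers $c_n\to0$, such that, for every representation $X$ and every $\eta\in H_X$,
\[\|E_{U_n\tp X}(\xi_n\ot\eta)\|\le c_n\|\eta\|.\]}

\begin{proof}
By \cite{K}, the representations of $\G$ correspond to the non degenerate representations of the separable $C^*$-algebra $C_0^u(\hat\G)$. The trivial one corresponds to a character $\epsilon$. If $\epsilon$ were isolated among the pure states, it would be an open and closed point of the spectrum (\cite{D}, 3.4.11). It would then be supported by a central projection of $C_0^u(\hat\G)$, and $\G$ would have property (T); compare \cite{CN}. So there are non trivial irreducible representations $u_n$ and an almost invariant sequence of unit vectors $\zeta_n\in H_{u_n}$. Passing to a subsequence, we may suppose that the $u_n$ are pairwise inequivalent, or all equal.

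In the first case, put
\[U_n=\bigoplus_{k=n+1}^{2n}u_k,\qquad\xi_n=n^{-1/2}\bigoplus_{k=n+1}^{2n}\zeta_k.\]
Let $z_k$ be the projection of $H_X$ onto its isotypic component of type $u_k^c$. These projections are pairwise orthogonal. By \ref{pair}, the invariant vectors of $u_k\tp X$ lie in $H_{u_k}\ot z_kH_X$. Hence
\[\|E_{U_n\tp X}(\xi_n\ot\eta)\|^2\le\frac1n\sum_k\|z_k\eta\|^2\le\frac1n\|\eta\|^2.\]

In the second case, let $u$ be the common value of the $u_n$, and put $U_n=u$, $\xi_n=\zeta_n$. Weak cluster points of $(\xi_n)$ are invariant, so $\xi_n\to0$ weakly. If $E_{u\tp u^c}=0$, we can take $c_n=0$, by \ref{pair}.

Otherwise, by \ref{pair} and Schur's lemma, the operator attached to any invariant vector of $u\tp u^c$ is a scalar multiple of a positive operator. If $A$, $B$ are positive and $A+iB$ is such a multiple, then $A$ and $B$ are proportional. So the invariant vectors form a line, spanned by a unit vector $\Xi$, with operator $T$. Write the isotypic component of type $u^c$ of $H_X$ as $\overline{H_u}\ot L$. By \ref{pair} again, the space of invariant vectors of $u\tp X$ is $\Xi\ot L$. For $l\in L$, we have $\la\Xi\ot l,\xi_n\ot\eta\ra=\la T\bar\xi_n\ot l,\eta\ra$. We can thus take $c_n=\|T\bar\xi_n\|$, which tends to $0$ because $T$ is compact.
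\end{proof}

\subsection{Theorem}
\label{generic}
{\it Let $\G$ be second countable, without property (T). The weakly mixing representations form a dense $G_\delta$ in the space of representations on $\ell^2$, equipped with the strong operator topology. In particular, some weakly mixing representation on a separable space has almost invariant vectors.}

\begin{proof}
The space of representations is closed in the unitary group of $M\ot B(\ell^2)$, so it is Polish. For a unit vector $\xi\in\ell^2$ and $\varepsilon>0$, put
\[\mathcal O(\xi,\varepsilon)=\{X:\|E_{X\tp X^c}(\xi\ot\bar\xi)\|<\varepsilon\}.\]
By \eqref{eqAB}, this norm is an infimum of continuous functions of $X$, so $\mathcal O(\xi,\varepsilon)$ is open.

To see that it is dense, fix $X$ and an orthonormal basis $(e_k)$ with $e_1=\xi$. With the notations of \ref{spread}, choose unitaries $w_n:\ell^2\to H_{U_n}\ot\ell^2$ such that $w_ne_k=\xi_n\ot e_k$ for $k\le n$, and put
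\[X_n=(1\ot w_n^*)(U_n\tp X)(1\ot w_n).\]
Since $(\xi_n)$ is almost invariant, $X_n\to X$ weakly, hence strongly. The unitary $w_n\ot1$ carries $X_n\tp X_n^c$ to $U_n\tp(X\tp X_n^c)$, and $\xi\ot\bar\xi$ to $\xi_n\ot\xi\ot\bar\xi$. So $X_n\in\mathcal O(\xi,\varepsilon)$ as soon as $c_n<\varepsilon$.

The vectors $\xi\ot\bar\xi$, with $\xi$ in a countable dense subset of the unit sphere, are total. By Baire's theorem, $\{X:E_{X\tp X^c}=0\}$ is a dense $G_\delta$. As $X\mapsto X^c$ is a homeomorphism, so is $\{X:E_{X^c\tp X}=0\}$. The first assertion now follows from \ref{pair}. For the second, take the direct sum of a sequence of weakly mixing representations converging to the trivial one.
\end{proof}

\section{The Connes--Weiss theorem}
\label{CW}
We make the representation of \ref{generic} covariant for the scaling group, which provides the real subspace required by the construction of \cite{V2} (\ref{gauss}). The characterizations of property (T) follow (\ref{thCW}).

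\subsection{Proposition}
\label{gauss}
{\it Let $\G$ be second countable, without property (T). Then $\G$ has a weakly mixing state preserving action, on a von Neumann algebra with separable predual, which is not strongly ergodic.}

\begin{proof}
By \ref{generic}, there is a weakly mixing representation $U$ on a separable space, with an almost invariant sequence $(\xi_n)$ of unit vectors. On $L_0=L^2(\R)\ot H_U$, put
\[\tilde U=\int_\R^\oplus(\tau_s\ot\id)(U)\,ds,\qquad(D^{it}f)(s)=f(s-t).\]
Then $(\tau_t\ot\Ad D^{it})(\tilde U)=\tilde U$. Each $(\tau_s\ot\id)(U)$ is weakly mixing, because $\tau_s\ot\id$ preserves tensor products and invariant vectors. As $M_*$ is separable, an invariant vector of $\tilde U\tp X$ or of $X\tp\tilde U$ is invariant in almost every fibre. So $\tilde U$ is weakly mixing. By dominated convergence, $(g\ot\xi_n)$ is almost invariant for every $g\in L^2(\R)$.

On $L=L_0\oplus\overline{L_0}$, consider the weakly mixing representation $Y=\tilde U\oplus\tilde U^c$, the conjugation $j(f_1,\bar f_2)=(f_2,\bar f_1)$, and the unitary group $A^{it}=D^{it}\oplus CD^{it}C^{-1}$, which commutes with $j$. For $\mu\in M_*$, we have
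\[Y(\mu\circ R)=jY(\mu)^*j,\qquad Y(\mu\circ\tau_t)=A^{-it}Y(\mu)A^{it}.\]
Let $\mu$ be hermitian and entire. The first formula and \eqref{eqS} give $Y(\mu)^*=jY(\mu_{-i/2})^*j$. By analytic continuation of the adjoint of the second, $Y(\mu)^*$ preserves $\mathcal D(A^{1/2})$, and on this domain
\[A^{1/2}Y(\mu)^*=Y(\mu_{-i/2})^*A^{1/2}.\]
So $Y(\mu)^*$ commutes with the closed involution $jA^{1/2}$, and preserves its fixed space $L_\R$. By density, $Y(\mu)^*L_\R\subset L_\R$ for every hermitian $\mu\in M_*$.

Let $\mathcal F=\C\Omega\oplus\bigoplus_{n\ge1}L^{\ot n}$ be the full Fock space, $\ell(\zeta)$ the left creation operators, and $s(\zeta)=\ell(\zeta)+\ell(\zeta)^*$. The vector $\Omega$ is cyclic and separating for the free Araki--Woods algebra $N=\{s(\zeta):\zeta\in L_\R\}''$ \cite{Sh}. Let $\theta$ be its state. Giving the number $0$ to the leg of $M$, consider the representation
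\[F=1\oplus\bigoplus_{n\ge1}Y_{0n}\cdots Y_{02}Y_{01}\]
on $\mathcal F$, and the action $\alpha(x)=F^*(1\ot x)F$ on $B(\mathcal F)$. We have $\alpha(\ell(\zeta))=Y_{01}^*(1\ot\ell(\zeta))$. Therefore, for hermitian $\mu$,
\[\alpha_\mu(s(\zeta))=s(Y(\mu)^*\zeta).\]
It follows that $\alpha(N)\subset M\ot N$. As $\Omega$ is invariant for $F$, the triple $(N,\theta,\alpha)$ is a state preserving action, and $U^\alpha=F$ by \ref{sp}. The restriction of $F$ to $\Omega^\perp$ is a direct sum of tensor powers of $Y$, so the action is weakly mixing.

Finally, let $g(s)=e^{-s^2}$. We have $D^{1/2}(g\ot\xi_n)=g'\ot\xi_n$, for some $g'\in L^2(\R)$ independent of $n$. The vectors
\[\zeta_n=(g\ot\xi_n,\overline{g'\ot\xi_n})\]
belong to $L_\R$, have constant non zero norm, and are almost invariant for $Y$. So the sequence $x_n=s(\zeta_n)$ is bounded, $\theta(x_n)=0$, and $x_n\Omega=\zeta_n$ is almost invariant without tending to $0$. The action is not strongly ergodic.
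\end{proof}

\subsection{Theorem}
\label{thCW}
{\it Let $\G$ be a second countable locally compact quantum group. The following are equivalent:

(i) $\G$ has property (T);

(ii) for every action of $\G$ on a $\sigma$-finite von Neumann algebra, every invariant mean is a weak$^*$ limit of normal invariant states;

(iii) every ergodic state preserving action of $\G$ has a unique invariant mean;

(iv) every ergodic state preserving action of $\G$ is strongly ergodic;

(v) every weakly mixing state preserving action of $\G$ on a von Neumann algebra with separable predual is strongly ergodic.}

\begin{proof}
Under (i), the hypothesis of \ref{cordense} holds for every action, which gives (ii).

Assume (ii), and let $(N,\theta,\alpha)$ be ergodic. Let $x\in N$. By \ref{trunc} and \eqref{eqAB}, there are normal states $\mu_n$ such that $\alpha_{\mu_n}(x)\Omega\to\theta(x)\Omega$. The sequence $(\alpha_{\mu_n}(x))$ is bounded, so it converges $\sigma$-strongly to $\theta(x)1$. Hence $\theta$ is the only normal invariant state, and (iii) follows.

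By \ref{thRS}, a unique invariant mean implies a spectral gap, hence strong ergodicity. So (iii) implies (iv). Weakly mixing actions are ergodic, so (iv) implies (v). By \ref{gauss}, (v) implies (i).
\end{proof}

\end{document}
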